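\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\title{Avoiding monochromatic giants: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\pr}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\E}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\whp}{\textbf{whp}}

\begin{document}
\maketitle

\begin{abstract}
  Bohman, Frieze, Krivelevich, Loh and Sudakov, and independently
  Sp\"ohel, Steger and Thomas, proved that the threshold for coloring
  the edges of a random graph with $r$ colors without a monochromatic
  giant component equals the threshold for $r$-orientability. We give
  a shorter proof. Below the threshold we count paths, and above it we
  fix the colors before the edges are drawn. Counting paths also gives
  a short proof of the asymptotically tight online version, with a
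  deterministic algorithm.
\end{abstract}

\section{Introduction}

Erd\H{o}s and R\'enyi \cite{ER} showed that the uniform random graph
$G_{n,m}$, with $n$ vertices and $m$ edges, acquires a component of
linear order when $m$ passes $n/2$. Suppose that we may distribute the
edges among $r \geq 2$ colors. How long can such a giant component be
kept out of every color class? The question has an \emph{offline}
form, in which the whole graph is visible, and an \emph{online} form,
in which each edge must be colored when it arrives.

The offline answer involves orientations. A graph is
\emph{$r$-orientable} if its edges can be directed so that at most $r$
of them leave each vertex. Cain, Sanders and Wormald \cite{CSW} and
Fernholz and Ramachandran \cite{FR} proved that $G_{n,m}$ loses this
property at $m \approx \psi_r n$, the point at which the average degree
of its $(r+1)$-core passes $2r$. The following is the main theorem of
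Bohman, Frieze, Krivelevich, Loh and Sudakov
\cite[Theorem 1.1]{BFKLS}. It was found independently by Sp\"ohel,
Steger and Thomas \cite{SST}.

\begin{theorem}
  \label{thm:offline}
  For every $r \geq 2$ and $\epsilon > 0$ there is $c > 0$ with the
  following properties.
  \begin{description}
  \item[(i)] If $m < (\psi_r - \epsilon)n$, then \whp\footnote{We write
      \whp\ (with high probability) for a probability that tends to 1
      as $n \to \infty$.} $G_{n,m}$ has an $r$-edge-coloring whose
    monochromatic components all have order at most $n^{1-c}$.
  \item[(ii)] If $m > (\psi_r + \epsilon)n$, then \whp\ every
    $r$-edge-coloring of $G_{n,m}$ has a monochromatic component of
    order at least $cn$.
  \end{description}
\end{theorem}

\noindent \textbf{Remark.}\, Part (i) is stated in \cite{BFKLS} with the
bound $o(n)$. As noted there, the polynomial saving was obtained in
\cite{SST} from a lemma of Bohman and Kim \cite{BK} on the growth of
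neighborhoods. Our proof does not need that lemma.

\vspace{3mm}

The proof of (ii) in \cite{BFKLS} finds a dense monochromatic
component, and shows that it must be large by estimating the density of
small vertex sets, one size at a time. Krivelevich \cite{K} used the
same local sparseness to find a monochromatic cycle of linear length,
and Anastos and Bal \cite{AB} carried this over to other random models.
We argue differently. There are only $r^m$ sequences of colors, so we
can afford to choose one before seeing any edge. Once the colors are
fixed, a random edge is very unlikely to close a cycle in a small
monochromatic component. Above the threshold, however, linearly many
edges must close monochromatic cycles. A union bound over sequences of
decisions is a familiar device, and here it replaces all of the density
estimates.

For (i) we keep the coloring of \cite{BFKLS}: orient a slightly denser
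random graph, give distinct colors to the edges leaving each vertex,
and discard the surplus edges. What we shorten is the analysis. Two
expected values suffice, with no bound on the maximum degree, no
description of the components, and no change of random graph model.

The same view of paths applies online. In this setting each round
presents an independent, uniformly random pair of vertices, and a
repeated edge keeps its first color. Theorem 1.2 of \cite{BFKLS} gives
a randomized algorithm that keeps all monochromatic components of order
$o(n)$ for $(1-\epsilon)rn$ rounds when $r$ is large. This is
asymptotically best possible, since $\psi_r \leq r$. Its analysis
inserts fictitious edges into the input, and studies the cycles and the
``essential'' edges of the last color class. We replace these steps by
a geometric series, and obtain a little more.

\begin{theorem}
  \label{thm:online}
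  For every $\epsilon > 0$ and all sufficiently large $r$, there is an
  explicit deterministic online $r$-coloring algorithm such that \whp,
  after $(1-\epsilon)rn$ rounds, all monochromatic components have
  order at most $\sqrt{n} \log n$.
\end{theorem}

\noindent \textbf{Remark.}\, The last section of \cite{BFKLS} asks
whether a deterministic algorithm can do as well as the randomized one,
so Theorem \ref{thm:online} answers that question.

\vspace{3mm}

Section \ref{sec:prelim} recalls the result that defines $\psi_r$.
Theorem \ref{thm:offline} is proved in Section \ref{sec:offline}.
Theorem \ref{thm:online} is proved independently in Section
\ref{sec:online}, and we close with a remark on two colors. We write
$v(H)$ and $e(H)$ for the numbers of vertices and edges of a graph $H$.
Paths, distances and components ignore edge directions unless we call
them directed. Logarithms are natural, and $n$ is always large.

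\section{Preliminaries}
\label{sec:prelim}

The $k$-core of a graph is its largest subgraph of minimum degree at
least $k$. Pittel, Spencer and Wormald \cite{PSW} (see also
\cite[Theorem 1.1]{JL}) showed that if $m/n$ tends to a constant
$\lambda$ above the threshold for the $(r+1)$-core, then the numbers of
vertices and edges of that core, divided by $n$, converge in
probability to explicit positive constants. The number $\psi_r$ is the
value of $\lambda$ beyond which the second constant exceeds $r$ times
the first. This gives part (ii) of the next statement, and part (i) is
the theorem of \cite{CSW, FR}. We use no other result on random graphs.

\begin{fact}
  \label{fact:psi}
  Let $r \geq 2$, and suppose that $m/n \to \lambda$.
  \begin{description}
  \item[(i)] If $\lambda < \psi_r$, then \whp\ $G_{n,m}$ is
    $r$-orientable.
  \item[(ii)] If $\lambda > \psi_r$, then there is $\delta > 0$ such
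    that \whp\ the $(r+1)$-core $H$ of $G_{n,m}$ satisfies
    $e(H) \geq r\,v(H) + \delta n$.
  \end{description}
\end{fact}

An $r$-orientable graph has at most $rn$ edges, so $\psi_r \leq r$. We
will also use the elementary observation that a uniformly random
$a$-element subset of a $b$-element set contains $s$ given elements
with probability at most $(a/b)^s$.

\section{Offline avoidance of giants}
\label{sec:offline}

We begin below the threshold, with a deterministic bound on the order
of a monochromatic component.

\begin{lemma}
  \label{lem:paths}
  Let the edges of an oriented graph be colored so that edges leaving
  the same vertex have distinct colors. For $k \geq 1$, let $Y$ be the
  number of vertices that start a monochromatic directed path of length
  $k$, and let $Z$ be the number of ordered pairs of vertices, possibly
  equal, at distance less than $2k$. Then every monochromatic component
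  has order at most $Y + \sqrt{Z}$.
\end{lemma}

\noindent \textbf{Proof.}\, No two edges of a monochromatic path leave
the same vertex. Such a path from $u$ to $v$ therefore has the form
$u \to \cdots \to w \leftarrow \cdots \leftarrow v$, where either part
may be empty. If neither $u$ nor $v$ is counted by $Y$, both parts have
length less than $k$, so $(u,v)$ is counted by $Z$. Hence a
monochromatic component has at most $\sqrt{Z}$ vertices that are not
counted by $Y$. \hfill $\Box$

\vspace{3mm}

\noindent \textbf{Proof of Theorem \ref{thm:offline}(i).}\, We may
assume that $\epsilon < \psi_r$. Let
$M = \lfloor (\psi_r - \epsilon/2)n \rfloor$, so that $m/M \leq q$ for
some constant $q < 1$. By Fact \ref{fact:psi}(i), $G' = G_{n,M}$ is
\whp\ $r$-orientable. When it is, fix such an orientation, and
$r$-color the edges so that those leaving the same vertex have distinct
colors. Now keep $m$ of the edges of $G'$, chosen uniformly at random.
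The resulting graph $G$ is distributed as $G_{n,m}$. Define $Y$ and $Z$
for $G$ as in Lemma \ref{lem:paths}, with $Y = 0$ if $G'$ is not
$r$-orientable.

In $G'$, each vertex starts at most one directed path of length $k$ in
each color, and this path is kept with probability at most $q^k$. Thus
$\E{Y} \leq r q^k n$. Counting the paths of length less than $2k$ in
$G$, and using $m \leq rn$, we also have
\begin{displaymath}
  \E{Z}
  \ \leq \ \sum_{\ell < 2k} n(n-1)^\ell
    \left( \frac{m}{\binom{n}{2}} \right)^{\ell}
  \ \leq \ n \sum_{\ell < 2k} (2r)^\ell
  \ \leq \ n (2r)^{2k}.
\end{displaymath}
Therefore $\mathbb{E}\big[Y + \sqrt{Z}\big] \leq r q^k n + (2r)^k
\sqrt{n}$. For $k = \big\lceil \frac{\log n}{4 \log (2r)} \big\rceil$,
this is $O(n^{1-2c})$ for some $c > 0$. By Markov's inequality,
$Y + \sqrt{Z} \leq n^{1-c}$ \whp, and Lemma \ref{lem:paths} finishes
the proof. \hfill $\Box$

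\vspace{3mm}

For the other direction, we show that a coloring without a giant is
almost a decomposition into forests.

\begin{lemma}
  \label{lem:forests}
  For all $r$ and all $\lambda, \delta > 0$, there is $c > 0$ such that
  the following holds \whp\ when $m \leq \lambda n$. In every
  $r$-edge-coloring of $G_{n,m}$ whose monochromatic components have
  order at most $cn$, one can turn all color classes into forests by
  deleting fewer than $\delta n$ edges in total.
\end{lemma}

\noindent \textbf{Proof.}\, Draw the edges $e_1, \ldots, e_m$ one at a
time, uniformly and without replacement. Before doing so, fix a
sequence of colors $\chi \in [r]^m$, and let $e_j$ receive color
$\chi_j$. Call round $j$ \emph{bad} for $\chi$ if both ends of $e_j$
lie in the same component of the earlier edges of color $\chi_j$, and
this component has order at most $cn$. Such components contain at most
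$cn^2/2$ pairs of vertices altogether, while $e_j$ is uniform over at
least $n^2/4$ pairs. So whatever the earlier edges were, round $j$ is
bad with probability at most $2c$.

There are $r^m$ choices of $\chi$ and $2^m$ sets of rounds. Hence, for
$c < 1/2$, the probability that some $\chi$ has at least $\delta n$ bad
rounds is at most
\begin{displaymath}
  r^m \, 2^m \, (2c)^{\delta n}
  \ \leq \ \left[ (2r)^{\lambda} (2c)^{\delta} \right]^n,
\end{displaymath}
which tends to zero when $c$ is small enough. Finally, in a coloring
whose monochromatic components have order at most $cn$, the last edge
of each monochromatic cycle arrives in a bad round. Deleting the edges
of the bad rounds therefore leaves $r$ forests. \hfill $\Box$

\vspace{3mm}

\noindent \textbf{Proof of Theorem \ref{thm:offline}(ii).}\, The
conclusion is preserved by adding edges, so we may take
$m = \lceil (\psi_r + \epsilon)n \rceil$. By Fact \ref{fact:psi}(ii),
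\whp\ there is a subgraph $H$ with $e(H) \geq r\,v(H) + \delta n$. A
forest contains at most $v(H)$ edges of $H$, so at least $\delta n$
edges must be deleted to leave $r$ forests. Lemma \ref{lem:forests},
with $\lambda = \psi_r + 2\epsilon$, now shows that \whp\ every
coloring has a monochromatic component of order greater than $cn$.
\hfill $\Box$

\vspace{3mm}

\noindent \textbf{Remark.}\, In \cite{BFKLS}, Fact \ref{fact:psi}(ii) is
quoted only as giving a subgraph of average degree at least
$2r + \gamma$ for some $\gamma > 0$. The linear order of the core is
part of the theorem that defines $\psi_r$, but it can also be recovered
from this weaker form. If $m \leq \lambda n$, some set of $t$ vertices
spans at least $2t$ edges with probability at most
$\binom{n}{t} \binom{m}{2t} (t/n)^{4t} \leq (e^3 \lambda^2 t/4n)^t$.
The sum of these bounds over $1 \leq t \leq \alpha n$, where
$\alpha = e^{-3}\lambda^{-2}$, is $O(1/n)$. So \whp\ the subgraph has
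more than $\alpha n$ vertices, and one can take
$\delta = \alpha\gamma/2$.

\section{Online avoidance of giants}
\label{sec:online}

Define a tournament $T$ on $[n]$ by directing the pair $u < v$ from $u$
to $v$ if $u+v$ is even, and from $v$ to $u$ otherwise. The out-degree
of $u$ is $\lfloor (n-u)/2 \rfloor + \lfloor u/2 \rfloor$, so all
in-degrees and out-degrees lie between $n/2 - 1$ and $n/2$. Our
algorithm directs each arriving edge as in $T$, and gives color
$\min\{j, r\}$ to the $j$-th arrival with a given tail. This is the
rule \textsc{orient} of \cite{BFKLS}, with $T$ in place of coin tosses.
In the analysis we color every repetition of an edge as a new arrival,
which can only enlarge the color classes.

A monochromatic path may now have two edges that leave the same vertex.
The next lemma shows that this does no harm if it is rare enough. A
similar random digraph was studied by Penrose \cite{P}, and the
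condition below is of the type found by Kryven \cite{Kr} for digraphs
with a given degree distribution.

\begin{lemma}
  \label{lem:forks}
  Let $\mu, \nu \geq 0$ be constants with $\mu + \sqrt{\nu} < 1$.
  Independently for each vertex $v$, draw a random integer $D_v \geq 0$,
  and then select $D_v$ of the edges of $T$ leaving $v$, uniformly and
  with replacement. If $\E{D_v} \leq \mu$ and
  $\E{D_v(D_v-1)} \leq \nu$ for all $v$, then \whp\ all components
  formed by the selected edges have order at most $\sqrt{n} \log n$.
\end{lemma}

\noindent \textbf{Proof.}\, All out-degrees in $T$ are at least
$n/2 - 1$. So after increasing $\mu$ and $\nu$ slightly, keeping
$\mu + \sqrt{\nu} < 1$, we may assume that a given edge is selected
with probability at most $\mu (2/n)$, and that two given edges with a
common tail are both selected with probability at most $\nu (2/n)^2$.

Associate with each path $v_0 \ldots v_\ell$ in $T$ the word of length
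$\ell$ that records whether its edges point forward ($F$) or backward
($B$). Each such word belongs to at most $n(n/2)^\ell$ paths. Two edges
of a path have a common tail exactly when they form a consecutive pair
$BF$. If there are $f$ such pairs, then by independence between tails,
the whole path is selected with probability at most
$\nu^f \mu^{\ell - 2f} (2/n)^\ell$. Cutting out these $f$ pairs splits
the word into $f+1$ blocks of the form $F^a B^b$ with $a, b \geq 0$,
and the blocks determine the word. Hence the expected number of
selected paths, including those of length zero, is at most
\begin{displaymath}
  n \sum_{f \geq 0} \nu^f
    \bigg( \sum_{a,b \geq 0} \mu^{a+b} \bigg)^{f+1}
  \ = \ \frac{n}{(1-\mu)^2 - \nu}
  \ = \ O(n).
\end{displaymath}
A component of order $L$ contains at least $L^2$ paths, one for each
ordered pair of its vertices, so the lemma follows from Markov's
inequality. \hfill $\Box$

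\vspace{3mm}

\noindent \textbf{Proof of Theorem \ref{thm:online}.}\, Assume that
$\epsilon < 1$, and put $\eta = \epsilon/2$ and
$\lambda = (1-\eta)r$. Generate the rounds by letting each pair of
vertices arrive at the times of an independent Poisson process of rate
$2/n$. The number of rounds up to time $\lambda$ is Poisson with mean
$\lambda(n-1)$, so \whp\ it exceeds $(1-\epsilon)rn$. It is therefore
enough to bound the components at time $\lambda$.

The number $X_v$ of arrivals with tail $v$ is stochastically dominated
by a Poisson variable $X$ with mean $\lambda$. Given $X_v$, these
arrivals are independent and uniform among the edges of $T$ leaving
$v$, and different tails are independent. The color of an arrival
depends only on its position in the list of arrivals with the same
tail. So each color class is distributed as in Lemma \ref{lem:forks},
and it remains to check the condition on the moments.

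For a color $i < r$, we have $D_v = 1$ if $X_v \geq i$, and $D_v = 0$
otherwise. We may then take $\mu = 1 - e^{-\lambda}$ and $\nu = 0$. For
color $r$, we have $D_v = \max\{X_v - r + 1, 0\}$. Let
$z = 1/(1-\eta)$ and $C = \sup_{j \geq 0} (j+1)^2 z^{-j}$, which depend
only on $\epsilon$. Then
\begin{displaymath}
  \E{D_v^2}
  \ \leq \ C \, \E{z^{X-r}}
  \ = \ C e^{\lambda(z-1)} z^{-r}
  \ = \ C \big( (1-\eta) e^{\eta} \big)^r.
\end{displaymath}
Since $(1-\eta)e^\eta < 1$, this is at most $1/5$ for large $r$, and we
may take $\mu = \nu = 1/5$. Thus Lemma \ref{lem:forks} applies to each
of the $r$ colors. \hfill $\Box$

\section{Concluding remarks}

Lemma \ref{lem:forks} is also useful with two colors. Let each vertex
toss a fair coin to choose the color of the first arrival leaving it,
and alternate colors from then on. At time $\lambda$, the number $D_v$
in either color is dominated by $D = \lfloor (X+s)/2 \rfloor$, where
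$X$ is Poisson with mean $\lambda$ and $s$ is an independent fair bit.
Since $\E{D^2} = \frac{1}{4}\E{X^2} + \frac{1}{4}\pr{X \text{ is odd}}$,
we can take
\begin{displaymath}
  \mu \ = \ \frac{\lambda}{2},
  \quad \quad
  \nu \ = \ \frac{\lambda^2 - \lambda}{4} + \frac{1 - e^{-2\lambda}}{8}.
\end{displaymath}
The condition $\mu + \sqrt{\nu} < 1$ becomes
$6\lambda < 7 + e^{-2\lambda}$, which holds for $\lambda = 1.181$. So
this rule \whp\ avoids a giant in both colors for $1.18n$ rounds. The
algorithm of \cite[Theorem 1.3]{BFKLS} lasts for $1.06n$ rounds, with
the stronger guarantee that all components have order $O(\log n)$.

Our arguments do not address the problem of creating giants in every
color, which is also studied in \cite{BFKLS}. Nor do they determine how
small the components can be made below the offline threshold. Can
$n^{1-c}$ in Theorem \ref{thm:offline}(i) be replaced by $O(\log n)$?

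\end{document}
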